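\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\tw}{\mathbf{tw}}
\newcommand{\vpack}{\mathbf{pack}^{\mathsf v}}
\newcommand{\epack}{\mathbf{pack}^{\mathsf e}}
\newcommand{\vcover}{\mathbf{cover}^{\mathsf v}}
\newcommand{\ecover}{\mathbf{cover}^{\mathsf e}}

\title{\bf Packing and Covering Immersions\\
of Planar Subcubic Graphs: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Giannopoulou, Kwon, Raymond, and Thilikos showed that the immersions of a
connected planar subcubic graph $H$ have the vertex and the edge
Erdős--Pósa property, with a gap that is polynomial in both the size of $H$
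and the packing number. Their proof of the edge variant goes through
tree-cut width, the wall immersion theorem, and tree-partitions. We give a
short proof that needs none of these: the edge variant follows from the
vertex variant by Menger's theorem. The same idea shows that the edge
variant also holds when $H$ is disconnected, a case they left open.
\end{abstract}

\noindent{\bf keywords:} Erdős--Pósa property, immersions, edge cuts,
Menger's theorem

\section{Introduction}

Throughout, graphs are finite and undirected, parallel edges are allowed,
and loops are not. Given a class $\mathcal C$ of graphs and a graph $G$,
consider the subgraphs of $G$ that are isomorphic to members of
$\mathcal C$. A family of pairwise vertex/edge-disjoint such subgraphs is a
\emph{$\mathcal C$-vertex/edge packing}, and a set of vertices/edges that
meets all such subgraphs is a \emph{$\mathcal C$-vertex/edge cover}. The
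class has the \emph{vertex/edge Erdős--Pósa property} if the size of a
smallest cover is bounded by a function, the \emph{gap}, of the size of a
largest packing.

The name comes from the theorem of Erdős and Pósa on cycles~\cite{EP65}.
Robertson and Seymour~\cite{RS86} extended it by showing that the graphs
with an $H$-minor have the vertex property exactly when $H$ is planar. The
edge property is more delicate. For minors it holds when
$H=K_4$~\cite{BH}, but fails already for some subcubic trees~\cite{BHJ}.
We refer to~\cite{RT17} for a survey.

Let $\I(H)$ be the class of graphs in which $H$ can be immersed (see
Section~\ref{sec:def}). Liu~\cite{Liu} established the edge property of
$\I(H)$ for every $H$ when the host graph is $4$-edge-connected. For
arbitrary host graphs, Giannopoulou, Kwon, Raymond, and Thilikos proved the
following.

\begin{theorem}[\cite{GKRT}]\label{thm:main}
There is a polynomial $f$ with the following property. If $H$ is a
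connected planar subcubic graph with $h>0$ edges, $k\in\N$, and every
$\I(H)$-vertex/edge packing of a graph $G$ has size at most $k$, then $G$
has an $\I(H)$-vertex/edge cover of size at most $f(h,k)$.
\end{theorem}

The vertex variant is a standard consequence of the polynomial grid
theorem~\cite{CC16}, and the work in~\cite{GKRT} lies in the edge variant.
There, the tree-cut width of $G$ is bounded by combining the grid theorem
with Wollan's wall immersion theorem~\cite{Wollan}. Gadgets are then
attached to $G$ and $H$, a nice tree-cut decomposition is turned into a
tree-partition of a subdivision, and the cover is found by induction on
this tree-partition. We know of no other proof of Theorem~\ref{thm:main}.

In this paper we replace all these steps by one application of Menger's
theorem. It shows that, when the packing number is small, any vertex can be
cut off from all edges of any path by deleting few edges
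(Lemma~\ref{lem:cut}). We cut off each vertex of a vertex cover from each
path of a maximal edge packing, and the deleted edges form an edge cover
(Theorem~\ref{thm:transfer}). The only deep result we use is the polynomial
grid theorem, on which both variants in~\cite{GKRT} also rely.

Two ideas in this argument have appeared before. Bruhn and
Heinlein~\cite[Section~3.1]{BH}, working on $K_4$-subdivisions, build an
edge cover by treating the vertices of a vertex cover one at a time.
Wollan~\cite[Section~2]{Wollan} observes that a large star with tripled
edges contains any given subcubic graph as an immersion, and he finds stars
with multiple edges by applying Menger's theorem to an auxiliary vertex.
Such stars are also a recurring obstruction in the proof of his wall
theorem. What we add is to aim the cuts at the paths of a maximal packing,
which makes any structural description of $G$ in terms of edge cuts
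unnecessary.

The proof of Theorem~\ref{thm:main} occupies
Sections~\ref{sec:transfer}--\ref{sec:main}. In Section~\ref{sec:disc},
which is not needed for that proof, we remove the connectivity assumption
from the edge variant. This answers a question from the discussion section
of the arXiv version of~\cite{GKRT}.

\section{Definitions and preliminary results}\label{sec:def}

\paragraph{Graphs.}
A graph is \emph{subcubic} if no vertex is incident with more than three
edges. We write $G\setminus F$ for the graph obtained from $G$ by deleting
the edges in $F$, and $m\cdot H$ for the disjoint union of $m$ copies
of~$H$.

\paragraph{Immersions.}
An \emph{$H$-immersion model} in $G$ consists of an injection
$\phi\colon V(H)\to V(G)$ and of pairwise edge-disjoint paths of $G$, one
for each edge of $H$, where the path of an edge with ends $u,v$ joins
$\phi(u)$ to $\phi(v)$. If there is such a model, $G$ \emph{contains $H$ as
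an immersion}. The images of $\phi$ are the \emph{branch vertices} and the
paths are the \emph{certifying paths}. As in~\cite{GKRT}, a certifying path
may pass through branch vertices. The subgraph formed by the branch
vertices and the certifying paths is an \emph{$H$-expansion}, and we always
regard it as given together with a model. If $H$ is connected, so is every
$H$-expansion.

\paragraph{Packings and coverings.}
Let $H$ have at least one edge. We denote by $\vpack_H(G)$ and
$\epack_H(G)$ the largest size of an $\I(H)$-vertex packing and of an
$\I(H)$-edge packing of $G$, and by $\vcover_H(G)$ and $\ecover_H(G)$ the
smallest size of the corresponding covers. A graph belongs to $\I(H)$ if
and only if it contains an $H$-expansion, so it is enough to pack and cover
$H$-expansions. Clearly $\vpack_H(G)\le\epack_H(G)$. Also, if
$\epack_H(G)\le k$, then $G$ does not contain $(k+1)\cdot H$ as an
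immersion.

\paragraph{Treewidth.}
A \emph{tree decomposition} of $G$ is a tree $T$ with a \emph{bag}
$X_t\subseteq V(G)$ for each node $t$, such that the two ends of every edge
lie in a common bag and, for every vertex, the nodes whose bags contain it
form a non-empty subtree. The \emph{treewidth} $\tw(G)$ is the least $w$
such that $G$ has a tree decomposition with all bags of size at most $w+1$.
We use the polynomial grid theorem of Chekuri and Chuzhoy in the following
form.

\begin{proposition}[{\cite[Corollary~1.2]{CC16}}]\label{prop:grid}
There is an integer $c\ge1$ such that, for every simple planar graph $S$,
every graph without an $S$-minor has treewidth less than $c\,|V(S)|^c$.
\end{proposition}

We also use two textbook facts~\cite{Diestel}. The first is Menger's
theorem: for distinct vertices $x$ and $s$, either there are $m$
edge-disjoint paths from $x$ to $s$, or some vertex set containing $x$ but
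not $s$ is left by fewer than $m$ edges. The second is that a graph with an
$S$-minor, where $S$ is simple and subcubic, contains a subdivision of~$S$.

\section{From vertex covers to edge covers}\label{sec:transfer}

This section contains the new part of the proof. Its result does not
require $H$ to be planar.

\begin{theorem}\label{thm:transfer}
Let $H$ be a connected subcubic graph with $h>0$ edges and let $G$ be a
graph with $\epack_H(G)\le k$. Then
\[
\ecover_H(G)\le 6h(h+1)k(k+1)\cdot\vcover_H(G).
\]
\end{theorem}

We need one lemma.

\begin{lemma}\label{lem:cut}
Let $J$ be a subcubic graph on $n$ vertices and let $G$ be a graph that
does not contain $J$ as an immersion. For every vertex $x$ and every path
$P$ of $G$, there is a set $F_{x,P}$ of at most $6n$ edges such that the
component of $x$ in $G\setminus F_{x,P}$ contains no edge of~$P$.
\end{lemma}

\begin{proof}
Obtain $G'$ from $G\setminus E(P)$ by adding a new vertex $s$ and joining
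it by a single edge to each vertex of~$P$.

Suppose that $G'$ has $3n$ edge-disjoint paths from $x$ to $s$. Removing
$s$ from them, we get edge-disjoint paths $Q_1,\dots,Q_{3n}$ of
$G\setminus E(P)$ from $x$ to distinct vertices $p_1,\dots,p_{3n}$ of $P$,
numbered in their order along $P$. (If $x\in V(P)$, one of these paths may
have no edges.) For each $i\in\{1,\dots,n\}$, consider three walks from
$p_{3i-1}$ to $x$: for $j=3i-2,\,3i-1,\,3i$, follow $P$ from $p_{3i-1}$ to
$p_j$ and then follow $Q_j$ to $x$. These $3n$ walks are pairwise
edge-disjoint. Map the $i$th vertex of $J$ to $p_{3i-1}$, and give each of
its at most three incident edges a different one of its three walks. Every
edge of $J$ thus receives two walks that end at $x$, and their union
contains a path between the images of its ends. This is a $J$-immersion
model in $G$, a contradiction.

By Menger's theorem, there is therefore a set $A\subseteq V(G)$ with
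$x\in A$ that is left by fewer than $3n$ edges of $G'$. That is, if $D$ is
the set of edges of $G\setminus E(P)$ with exactly one end in $A$, then
$|D|+|A\cap V(P)|<3n$. Let $F_{x,P}$ consist of $D$ and of all edges of $P$
with at least one end in $A$. Then
\[
|F_{x,P}|\le |D|+2\,|A\cap V(P)|<6n.
\]
In $G\setminus F_{x,P}$ no edge leaves $A$ and no edge of $P$ has an end in
$A$. The lemma follows as $x\in A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
The graph $J=(k+1)\cdot H$ is subcubic, has at most $(k+1)(h+1)$ vertices,
and is not contained in $G$ as an immersion. Let $X$ be a smallest
$\I(H)$-vertex cover of $G$. Take a maximal family of edge-disjoint
$H$-expansions in $G$ and let $\mathcal P$ be the set of their certifying
paths, so that $|\mathcal P|\le kh$. Using Lemma~\ref{lem:cut}, set
\[
F=\bigcup_{x\in X,\ P\in\mathcal P}F_{x,P}.
\]
Then $|F|\le |X|\cdot kh\cdot 6(k+1)(h+1)$.

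Suppose that $G\setminus F$ contains an $H$-expansion $M$. Then $M$
contains a vertex $x\in X$ and, by the maximality of our family, an edge of
some $P\in\mathcal P$. As $M$ is connected and avoids $F_{x,P}$, this
contradicts the choice of $F_{x,P}$. Hence $F$ is an $\I(H)$-edge cover.
\end{proof}

\section{Erdős--Pósa for bounded treewidth}\label{sec:tw}

The next lemma is classical~\cite{RS86,Thomassen}. We include its proof for
completeness.

\begin{lemma}\label{lem:helly}
Let $H$ be a connected graph with at least one edge and let $G$ be a graph
with $\tw(G)<w$. Then $\vcover_H(G)\le w\cdot\vpack_H(G)$.
\end{lemma}

Fix a tree decomposition of $G$ with bags of size at most $w$, and root its
tree. If $M$ is a connected subgraph of $G$, the nodes whose bags meet $M$
form a subtree $T_M$. Let $t_M$ be the node of $T_M$ closest to the root and
let $B_M$ be its bag. The \emph{depth} of $M$ is the distance from $t_M$ to
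the root.

\begin{observation}\label{obs:depth}
If two connected subgraphs $M$ and $M'$ share a vertex and the depth of $M$
is at least that of $M'$, then $M'$ meets $B_M$.
\end{observation}

Indeed, $T_M$ and $T_{M'}$ share a node $t$. The path from $t$ to the root
contains both $t_M$ and $t_{M'}$, and $t_M$ lies on its subpath from $t$ to
$t_{M'}$. Hence $t_M$ belongs to $T_{M'}$.

\begin{proof}[Proof of Lemma~\ref{lem:helly}]
Scan the $H$-expansions of $G$ in order of non-increasing depth, and select
one whenever it avoids $B_M$ for every previously selected $M$. By
Observation~\ref{obs:depth}, the selected expansions are pairwise
vertex-disjoint, so there are at most $\vpack_H(G)$ of them. The union of
their bags $B_M$ meets every $H$-expansion, whether selected or not.
\end{proof}

\section{Erdős--Pósa for immersions of planar subcubic graphs}
\label{sec:main}

Let $w(h,k)=c\,(3h(k+1))^c$, where $c$ is the constant of
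Proposition~\ref{prop:grid}.

\begin{lemma}\label{lem:tw}
Let $H$ be a planar subcubic graph with $h>0$ edges and no isolated
vertices. If $\vpack_H(G)\le k$, then $\tw(G)<w(h,k)$.
\end{lemma}

\begin{proof}
Let $S$ be obtained from $(k+1)\cdot H$ by subdividing every edge once. It
is simple, planar, and subcubic, and has at most $3h(k+1)$ vertices. If $G$
had an $S$-minor, it would contain a subdivision of $S$, and hence $k+1$
vertex-disjoint $H$-expansions. So Proposition~\ref{prop:grid} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In both variants we have $\vpack_H(G)\le k$. Lemmata~\ref{lem:helly}
and~\ref{lem:tw} give
\[
\vcover_H(G)\le k\cdot w(h,k),
\]
which settles the vertex variant. In the edge variant we also have
$\epack_H(G)\le k$, and Theorem~\ref{thm:transfer} gives
\[
\ecover_H(G)\le 6h(h+1)k^2(k+1)\cdot w(h,k).\qedhere
\]
\end{proof}

\section{The disconnected case}\label{sec:disc}

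Using the cuts of Lemma~\ref{lem:cut} in two rounds, we can dispense with
the connectivity of~$H$.

\begin{theorem}\label{thm:disc}
There is a polynomial $g$ such that, for every planar subcubic graph $H$
with $h>0$ edges and every graph $G$ with $\epack_H(G)\le k$, we have
$\ecover_H(G)\le g(h,k)$.
\end{theorem}

The proof begins by separating the components of $H$ that occur many times
in $G$ from the others, in the spirit of the treatment of disconnected
minors in~\cite{RS86}.

\begin{proof}
If $|V(G)|<|V(H)|$, the empty set is a cover. Otherwise, deleting the
isolated vertices of $H$ changes neither $\epack_H(G)$ nor $\ecover_H(G)$,
because they can be mapped to any vertices of $G$ that are not yet branch
vertices. So we assume that $H$ has no isolated vertices. Let
$H_1,\dots,H_r$ be its components and let $n=|V(H)|$. Then $r\le h$ and
$n\le 2h$. Set $w=w(h,k)$ and $N=(k+1)(n+1)$. By Lemma~\ref{lem:tw},
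$\tw(G)<w$, and we use the notation of Section~\ref{sec:tw}.

Scan the pairs $(i,M)$, where $M$ is an $H_i$-expansion in $G$, in order of
non-increasing depth of $M$. Select $(i,M)$ if $M$ avoids $B_{M'}$ for
every previously selected pair $(i',M')$ and fewer than $N$ pairs with
index $i$ have been selected so far. By Observation~\ref{obs:depth}, the
selected expansions are pairwise vertex-disjoint. Let $X$ be the union of
their bags $B_M$, so that $|X|\le hNw$. Call $H_i$ \emph{abundant} if $N$
pairs with index $i$ were selected, and \emph{scarce} otherwise. Then $X$
meets every expansion of every scarce component. Since $N>k$, at least one
component is scarce. Let $H'$ be the union of the scarce components.

For a set $\mathcal P$ of paths of $G$, let $F(\mathcal P)$ be the union,
over $x\in X$ and $P\in\mathcal P$, of the sets $F_{x,P}$ given by
Lemma~\ref{lem:cut} for $J=(k+1)\cdot H$.

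\smallskip
\noindent\emph{Claim:} No $H'$-expansion in $G\setminus F(\mathcal P)$
shares an edge with a path of~$\mathcal P$.

\smallskip
\noindent\emph{Proof of claim:} An $H'$-expansion is a union of expansions
of scarce components. Each of these is connected and contains some
$x\in X$. If it avoids $F_{x,P}$, it therefore contains no edge of~$P$.

\smallskip
Let $\mathcal P_1$ be the set of certifying paths of the selected
expansions of abundant components, so that $|\mathcal P_1|\le Nh$. Let
$\mathcal M$ be a maximal family of edge-disjoint $H'$-expansions in
$G\setminus F(\mathcal P_1)$. We show that $|\mathcal M|\le k$.

Suppose that $M_1,\dots,M_{k+1}$ are distinct members of $\mathcal M$. They
have at most $(k+1)n$ branch vertices in total, and each of these lies in
at most one selected expansion. Hence every abundant component has at least
$N-(k+1)n=k+1$ selected expansions that avoid all these branch vertices. By
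the claim, these expansions also share no edge with any $M_j$. Adding to
each $M_j$ its own such expansion of every abundant component, we obtain
$k+1$ edge-disjoint $H$-expansions, a contradiction.

Thus the set $\mathcal P_2$ of certifying paths of the members of
$\mathcal M$ has size at most $kh$. Let
$F=F(\mathcal P_1)\cup F(\mathcal P_2)$. By the claim, an $H'$-expansion in
$G\setminus F$ could be added to $\mathcal M$, contrary to maximality. So
$G\setminus F$ contains no $H'$-expansion, and hence no $H$-expansion.
Finally,
\[
|F|\le hNw\cdot(N+k)h\cdot 6(k+1)n,
\]
which is bounded by a polynomial in $h$ and~$k$.
\end{proof}

\section{Discussion}

Planarity enters only through the bound on the treewidth. In particular,
Theorem~\ref{thm:transfer} and Lemma~\ref{lem:helly} show that, for every
connected subcubic $H$ with at least one edge, planar or not, $\I(H)$ has
the edge Erdős--Pósa property within graphs of bounded treewidth.

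The degree condition cannot be removed from Lemma~\ref{lem:cut}. Let $G$
consist of a path $P$ and a further vertex $x$ joined to every vertex of
$P$. Only $x$ can have degree larger than three, so $G$ has no immersion of
the graph formed by four parallel edges. However, $G$ has
$\lfloor|V(P)|/2\rfloor$ edge-disjoint triangles that each contain $x$ and
an edge of $P$, and $F_{x,P}$ would have to meet all of them.

We have not tried to optimize the gap. Any bound for the grid theorem can
be substituted in Lemma~\ref{lem:tw}. Every simple planar graph $S$ is a
minor of a grid of side $O(|V(S)|)$~\cite{RST94}, and treewidth
$\ell^9(\log\ell)^{O(1)}$ forces a grid minor of side $\ell$~\cite{CT21}.
For $k\ge1$, our proof of Theorem~\ref{thm:main} therefore gives an edge
cover of size $O(h^{11}k^{12})$, up to polylogarithmic factors. It would be
interesting to know whether, for each fixed planar subcubic $H$, the edge
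gap is $O(k\log k)$, as it is for cycles.

\end{document}
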